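\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\mana}{mana}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\half}{\tfrac12}

\title{\bf Stabilizer Bases of Measurement Entropy $O(M_\alpha)$\\
for Pure States of Stabilizer R\'enyi Entropy $M_\alpha$}
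\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a pure state of $n$ qubits, with stabilizer R\'enyi entropies $M_\alpha(\psi)$. We prove that there is a stabilizer basis in which the outcome distribution $w$ of $\psi$ satisfies
\[
  \half M_\alpha(\psi)\le H_\alpha(w)\le 13\,M_\alpha(\psi)\qquad\text{for all }0\le\alpha\le1 .
\]
It follows that the robustness of magic of every pure state lies between $\Dst$ and $\Dst^{34}$, where $\Dst$ is the normalised $\ell_1$-norm of its Pauli coefficients. Haug and Piroli (Quantum 2023) sought a size-independent upper bound on log-robustness in terms of $M_\alpha$ and ruled one out for $\alpha>1/2$; our result gives such a bound for all remaining orders. We also show that stabilizer rank is at most polynomial in normalised Pauli rank. For pure states of qudits of odd prime dimension, we show that mana and log-robustness agree up to a constant factor. The proof combines a self-duality identity for rank-one operators, the entropic uncertainty principle, the entropic polynomial Freiman--Ruzsa theorem, and a passage from the resulting subspace to a Lagrangian one.
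\end{abstract}

\section{Introduction}

Quantum circuits built from stabilizer states, Clifford gates and Pauli measurements can be simulated efficiently on a classical computer. The resource theory of \emph{magic} measures how far a state lies outside this class. Its measures govern the cost of simulation algorithms and give lower bounds on the non-Clifford resources needed for fault-tolerant computation~\cite{VMGE14,HC17,BBC19}.

\subsection{Decompositions and Pauli statistics}

Let $\psi$ be a pure state of $n$ qubits and put $N=2^n$. All logarithms are to base two. One family of measures asks for a cheap decomposition of $\psi$ into stabilizer states $s_i$. The \emph{stabilizer rank} $\chi(\psi)$ is the least number of terms in an expression $\psi=\sum_ia_is_i$. The \emph{stabilizer extent}~\cite{BBC19} and the \emph{robustness of magic}~\cite{HC17} are
\[
  \ext(\psi)=\min\Bigl\{\Bigl(\sum_i|a_i|\Bigr)^2:\psi=\sum_ia_is_i\Bigr\},\qquad
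  \Rob(\psi)=\min\Bigl\{\sum_i|a_i|:\ket\psi\bra\psi=\sum_ia_i\ket{s_i}\bra{s_i}\Bigr\}.
\]
These quantities have direct algorithmic meaning, but each is an optimisation over $2^{\Theta(n^2)}$ stabilizer states.

A second family needs no optimisation. As $W$ runs over the $N^2$ Pauli strings, the numbers $|\bra\psi W\ket\psi|^2/N$ form a probability distribution. The \emph{stabilizer R\'enyi entropy} of Leone, Oliviero and Hamma~\cite{LOH22} is the R\'enyi entropy of this distribution minus $\log N$:
\[
  M_\alpha(\psi)=\frac1{1-\alpha}\log\Bigl(\frac1N\sum_W|\bra\psi W\ket\psi|^{2\alpha}\Bigr),
\]
with the usual limits at $\alpha=0$ and $\alpha=1$. It is additive under tensor products. Two special cases predate the general definition. The number $\chi_{\rm P}(\psi)=N2^{M_0(\psi)}$ of nonzero expectation values is the \emph{Pauli rank}~\cite{BK19}, and
\[
  \Dst(\psi)=\frac1N\sum_W|\bra\psi W\ket\psi|=2^{M_{1/2}(\psi)/2}
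\]
is the \emph{stabilizer norm}~\cite{Cam11}.

The triangle inequality gives $\Dst\le\Rob$~\cite{HC17}, so $M_\alpha\le2\log\Rob$ for $\alpha\ge1/2$. Haug and Piroli~\cite[Section~4]{HP23} raised the problem of finding a converse with a constant independent of $n$. They showed that none exists when $\alpha>1/2$. Since $M_\alpha$ is non-increasing in $\alpha$, a positive answer to the following question would settle all the other orders.

\begin{question}\label{q:main}
Is there an absolute constant $C$ such that $\log\Rob(\psi)\le C\,M_{1/2}(\psi)$ for every pure state $\psi$? Equivalently, is robustness polynomially bounded by the stabilizer norm?
\end{question}

\subsection{Known inverse theorems}

The strongest known converse concerns $D_{\min}(\psi)=-\log\max_s|\langle s|\psi\rangle|^2$, where $s$ ranges over stabilizer states. Following Arunachalam and Dutt~\cite{AD25}, three groups derived the next statement from the polynomial Freiman--Ruzsa (PFR) theorem of Gowers, Green, Manners and Tao~\cite{GGMT25}.

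\begin{theorem}[\cite{ABD24,BDH25,MT25}]\label{thm:known}
Every pure state of qubits satisfies $D_{\min}(\psi)=O(1+M_2(\psi))$.
\end{theorem}

For $\alpha>1$ there is the reverse bound $M_\alpha\le\frac{2\alpha}{\alpha-1}D_{\min}$~\cite{HP23}. Thus the orders above one measure the overlap with a single stabilizer state. That overlap says little about a decomposition of the whole vector: superposing an arbitrary state with $\ket{0^n}$ can make $D_{\min}$ bounded.

The measure that will describe the orders $\alpha\le1$ is the following. Write $w_\psi(y)=|\langle y|\psi\rangle|^2$, let $H_\alpha$ denote R\'enyi entropy, and put
\[
  A_\alpha(\psi)=\min_{U\text{ Clifford}}H_\alpha(w_{U\psi}).
\]
This \emph{basis-minimised measurement entropy} was introduced for $\alpha=1$ by Niroula et al.~\cite{NWW24}. Tarabunga, Frau, Haug, Tirrito and Piroli~\cite{TFH24} studied it for general $\alpha$. It asks for a decomposition within one orthonormal basis of stabilizer states. We know of no earlier upper bound on $A_\alpha$ for $\alpha\le1$, or on $\Rob$ or $\chi$, in terms of a stabilizer entropy alone.

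\subsection{Our result}

The definitions above extend to $n$ qudits of prime dimension $p$, with $N=p^n$ and Weyl operators in place of Pauli strings (Section~\ref{sec:prelim}). Our main theorem shows that $M_\alpha$ and $A_\alpha$ are equivalent for $0\le\alpha\le1$, and that one basis serves all these orders.

\begin{theorem}[Main theorem]\label{thm:main}
There are constants $K_p$, with $K_2=11$ and $K_p=O(p^3)$, such that the following holds. For every pure state $\psi$ of any number of qudits of prime dimension $p$, there is a Clifford unitary $U$ with
\[
  \half M_\alpha(\psi)\;\le\;A_\alpha(\psi)\;\le\;H_\alpha(w_{U\psi})\;\le\;(K_p+2)\,M_\alpha(\psi)
  \qquad\text{for all }\alpha\in[0,1].
\]
\end{theorem}

The first inequality is elementary, and we claim no novelty for it. The last inequality answers Question~\ref{q:main} and bounds the other decomposition measures as well.

\begin{corollary}\label{cor:qubits}
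Every pure state $\psi$ of $n$ qubits satisfies
\begin{enumerate}[label=(\alph*),itemsep=1pt]
  \item $\Dst(\psi)\le\Rob(\psi)\le\Dst(\psi)^{34}$ and $\ext(\psi)\le\Dst(\psi)^{24}$;
  \item $\chi(\psi)\le\bigl(\chi_{\rm P}(\psi)/2^n\bigr)^{13}$;
  \item $D_{\min}(\psi)\le A_1(\psi)\le11\,M_1(\psi)$.
\end{enumerate}
\end{corollary}

Part (c) also bounds the relative entropy of magic, which is at most $A_1$~\cite{TFH24}.

For odd $p$, the \emph{mana} of a state is the logarithm of the $\ell_1$-norm of its discrete Wigner function~\cite{VMGE14}. A pure state has mana zero exactly when it is a stabilizer state~\cite{Gro06}, and Gross, Nezami and Walter~\cite{GNW21} proved a stable version of this for mana close to zero. The next corollary applies to every value of the mana.

\begin{corollary}\label{cor:mana}
Let $p$ be an odd prime and $C_p=\sqrt2\,p\,(K_p+1)$. Every pure state satisfies
\[
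  \mana(\psi)\le\log\Rob(\psi)\le C_p\mana(\psi),\qquad
  \log\Dst(\psi)\le\log\Rob(\psi)\le C_p\log\Dst(\psi).
\]
\end{corollary}

For qubits, $M_\alpha$ can increase under stabilizer protocols when $\alpha<2$~\cite{HP23}. For $\alpha\le1$ this failure is limited to a constant factor, however long the protocol.

\begin{corollary}\label{cor:mono}
Let $\alpha\in[0,1]$. Consider a finite adaptive protocol made of Clifford unitaries, preparations of $\ket0$, measurements of Weyl operators, and removals of qudits just measured in the computational basis. If it turns $\psi$ into $\psi_j$ with probability $q_j$, then
\[
  \sum_jq_jM_\alpha(\psi_j)\le2(K_p+2)\,M_\alpha(\psi).
\]
\end{corollary}

All of these results follow from a statement about two vectors. Define $M_\alpha(\psi,\phi)$ in the same way as $M_\alpha(\psi)$, with $\bra\psi W\ket\phi$ in place of $\bra\psi W\ket\psi$, and put
\[
  \lambda_\alpha=2-\alpha\quad(0\le\alpha<\half),\qquad
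  \lambda_\alpha=1\quad(\half\le\alpha<1),\qquad
  \lambda_1=0 .
\]

\begin{theorem}\label{thm:pair}
For any unit vectors $\psi,\phi\in(\C^p)^{\otimes n}$ there is a Clifford unitary $U$ such that, for all $\alpha\in[0,1]$,
\[
  \max\{H_\alpha(w_{U\psi}),H_\alpha(w_{U\phi})\}\;\le\;\lambda_\alpha M_\alpha(\psi,\phi)+K_p\,M_1(\psi,\phi).
\]
\end{theorem}

\subsection{Techniques}

Weyl operators are indexed by a symplectic space $V=\F_p^{2n}$, and stabilizer bases correspond to Lagrangian subspaces of $V$. Let $X$ be a random element of $V$ drawn with probability $|\bra\psi W_x\ket\phi|^2/N$. We look for a Lagrangian subspace modulo which $X$ has small entropy.

The plan of applying PFR to this distribution, and then using an uncertainty relation to reach an isotropic subspace, comes from~\cite{AD25,ABD24,BDH25,MT25}. Those proofs first pass to a structured subset by the Balog--Szemer\'edi--Gowers theorem, which may discard most of the probability mass. Our main new observation is that the \emph{entire} distribution has small entropic doubling, so nothing need be discarded.

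\paragraph{Step 1: small doubling (Subsection~\ref{sec:step1}).}
Let $X'$ be an independent copy of $X$. The law of $X$ given $X+X'$ is the squared modulus of a function whose Fourier transform has the same modulus, up to reflection. The entropic uncertainty principle then gives
\[
  H(X+X')-H(X)\le M_1 .
\]

\paragraph{Step 2: a subspace (Subsection~\ref{sec:step2}).}
The entropic PFR theorem produces a subspace $E\le V$ with
\[
  2H(X\bmod E)+\log(|E|/N)\le K_pM_1 .
\]

\paragraph{Step 3: a Lagrangian subspace (Subsection~\ref{sec:step3}).}
If the symplectic form has large rank on $E$, then every coset of $E$ has small probability. This pays exactly for the passage to an isotropic subspace, and yields a Lagrangian $L$ with
\[
  H(X\bmod L)\le2H(X\bmod E)+\log(|E|/N).
\]

\paragraph{Step 4: from order one to all orders (Subsection~\ref{sec:step4}).}
In the basis attached to $L$ we prove
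\[
  H_\alpha(w_\psi)\le\lambda_\alpha M_\alpha+H(X\bmod L).
\]
For $\alpha\ge1/2$ this follows from the Hausdorff--Young inequality, applied to the multiplicative derivatives $y\mapsto\overline{\psi(y+h)}\phi(y)$. For $\alpha<1/2$ we use the identity of Step~1 a second time.

\paragraph{Assembling.}
Steps 1--3 do not involve $\alpha$. They fix a basis with $H(X\bmod L)\le K_pM_1$, and Step~4 then gives Theorem~\ref{thm:pair}.

\subsection{Organisation}

Section~\ref{sec:prelim} sets up notation and states the results we quote. Section~\ref{sec:proof} proves the four steps, deduces the theorems and corollaries, and explains why their ranges cannot be enlarged. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, $N=p^n$ and $\omega=e^{2\pi i/p}$. We identify $(\C^p)^{\otimes n}$ with the space of functions on $\F_p^n$, writing $\psi(y)=\langle y|\psi\rangle$. For operators, $A\propto B$ means equality up to a scalar of modulus one. We use the convention $0^0=0$.

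\subsection{Entropy}

For a probability distribution $w$ on a finite set and $\alpha\ge0$ with $\alpha\ne1$, put
\[
  H_\alpha(w)=\frac1{1-\alpha}\log\sum_yw(y)^\alpha .
\]
The limit $H_1=H$ is Shannon entropy. The same symbols are used for random variables. We need the following standard properties.

\begin{fact}\label{fact:renyi}
The entropy $H_\alpha(w)$ is non-increasing in $\alpha$ and is at least $-\log\max_yw(y)$. It is additive for independent pairs and does not increase when a function is applied to the random variable. For $0\le\alpha\le1$ it is concave in $w$.
\end{fact}

If $Y,Y'$ are independent and take values in a finite abelian group, then the law of $Y-Y'$ is a mixture of translates of the law of $Y$, and also of the law of $-Y'$. Hence for $0\le\alpha\le1$,
\begin{equation}\label{eq:difference}
  \max\{H_\alpha(Y),H_\alpha(Y')\}\le H_\alpha(Y-Y')\le H_\alpha(Y)+H_\alpha(Y').
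\end{equation}

\begin{theorem}[Entropic uncertainty~\cite{MU88}]\label{thm:mu}
Let $F$ be a unitary matrix whose entries have modulus at most $\gamma$. For every unit vector $v$,
\[
  H(|v|^2)+H(|Fv|^2)\ge-2\log\gamma,
\]
where $|v|^2$ denotes the distribution $i\mapsto|v_i|^2$.
\end{theorem}

The \emph{entropic Ruzsa distance} between two random variables in a finite abelian group is
\[
  d[X;Y]=H(\tilde X-\tilde Y)-\half H(X)-\half H(Y),
\]
where $\tilde X,\tilde Y$ are independent copies of $X,Y$. Let $U_E$ be uniformly distributed on a subspace $E$.

\begin{theorem}[Entropic PFR~\cite{GGMT25,GGMT24,Lia24}]\label{thm:pfr}
Let $X,Y$ be random variables in $\F_p^m$. There is a subspace $E\le\F_p^m$ with
\[
  d[X;U_E]+d[Y;U_E]\le c_p\,d[X;Y],
\]
where $c_p=O(p^3)$ does not depend on $m$. For $p=2$ one can take $c_2=10$.
\end{theorem}

The bound for general $p$ is the entropy form of the main theorem of~\cite{GGMT24}. The value $c_2=10$ is due to Liao~\cite{Lia24}. We set $K_p=c_p+1$.

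\subsection{Weyl operators and Clifford unitaries}

Let $V=\F_p^n\times\F_p^n$. For $x=(h,\xi)$ and $x'=(h',\xi')$ in $V$ define
\[
  W_x\ket y=\omega^{\xi\cdot y}\ket{y+h},\qquad [x,x']=\xi\cdot h'-\xi'\cdot h .
\]
The form $[\cdot,\cdot]$ is alternating and non-degenerate. One has
\[
  W_xW_{x'}\propto W_{x+x'},\qquad W_x^\dagger\propto W_{-x},\qquad W_xW_{x'}W_x^\dagger=\omega^{[x,x']}W_{x'} .
\]
For $p=2$ the $W_x$ are the Pauli strings up to phases. They are orthogonal in the Hilbert--Schmidt inner product, so every operator $\sigma$ satisfies
\begin{equation}\label{eq:weyl}
  \sigma=\frac1N\sum_{x\in V}\tr(\sigma W_x^\dagger)\,W_x,\qquad
  \sum_{x\in V}|\tr(\sigma W_x)|^2=N\|\sigma\|_{\rm HS}^2 .
\end{equation}

A unitary $U$ is \emph{Clifford} if $UW_xU^\dagger\propto W_{\Gamma x}$ for all $x$, for some map $\Gamma\colon V\to V$. A \emph{stabilizer state} is a vector $U\ket{0^n}$ with $U$ Clifford. In particular, the vectors $U^\dagger\ket y$ form an orthonormal basis of stabilizer states. A subspace of $V$ is \emph{isotropic} if the form vanishes on it, and \emph{Lagrangian} if it is isotropic of dimension $n$. The next fact combines the standard description of the Clifford group~\cite{Got97,Gro06} with the existence of symplectic bases.

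\begin{fact}\label{fact:clifford}
The maps $\Gamma$ induced by Clifford unitaries are exactly the linear maps preserving the form. Every isotropic subspace is contained in a Lagrangian one. Every Lagrangian subspace is carried by some $\Gamma$ to $L_0=\{0\}\times\F_p^n$. Every $2k$-dimensional subspace on which the form is non-degenerate is carried by some $\Gamma$ to the space of labels supported on the first $k$ qudits.
\end{fact}

\subsection{The Weyl distribution of two vectors}

For unit vectors $\psi,\phi$ put
\[
  \sigma=\ket\phi\bra\psi,\qquad c(x)=|\tr(\sigma W_x)|=|\bra\psi W_x\ket\phi|,\qquad P(x)=c(x)^2/N .
\]
Then $0\le c\le1$, and $P$ is a probability distribution by~\eqref{eq:weyl}. We define
\[
  M_\alpha(\psi,\phi)=H_\alpha(P)-\log N,\qquad M_\alpha(\psi)=M_\alpha(\psi,\psi).
\]
These quantities are nonnegative and non-increasing in $\alpha$. For $\alpha\ne1$,
\begin{equation}\label{eq:Malpha}
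  \frac1N\sum_xc(x)^{2\alpha}=2^{(1-\alpha)M_\alpha(\psi,\phi)} .
\end{equation}
Replacing $(\psi,\phi)$ by $(U\psi,U\phi)$, with $U$ Clifford, pushes $P$ forward by the associated map $\Gamma$. It therefore preserves every $M_\alpha$.

For fixed $h$, the Weyl coefficients are the Fourier coefficients of a multiplicative derivative:
\begin{equation}\label{eq:derivative}
  \bra\psi W_{(h,\xi)}\ket\phi=\sum_yg_h(y)\,\omega^{\xi\cdot y},\qquad g_h(y)=\overline{\psi(y+h)}\,\phi(y).
\end{equation}
By Parseval's identity, the first marginal of $P$ is
\begin{equation}\label{eq:Q}
  Q(h):=\frac1N\sum_\xi c(h,\xi)^2=\sum_yw_\psi(y+h)\,w_\phi(y).
\end{equation}
Thus $Q$ has two descriptions. It is the law of $X\bmod L_0$ for $X\sim P$. It is also the law of $Y-Y'$ for independent $Y\sim w_\psi$ and $Y'\sim w_\phi$.

\begin{lemma}\label{lem:easy}
For $0\le\alpha\le1$ one has $M_\alpha(\psi,\phi)\le H_\alpha(w_\psi)+H_\alpha(w_\phi)$.
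\end{lemma}

\begin{proof}
Let $\alpha<1$. Jensen's inequality gives $N^{-1}\sum_\xi c(h,\xi)^{2\alpha}\le Q(h)^\alpha$; for $\alpha=0$ this is immediate. Summing over $h$ and using~\eqref{eq:Malpha} shows that $M_\alpha(\psi,\phi)\le H_\alpha(Q)$. Now apply~\eqref{eq:difference}. The case $\alpha=1$ follows by continuity.
\end{proof}

\section{Finding the basis and proof of the main theorem}\label{sec:proof}

In Subsections~\ref{sec:step1}--\ref{sec:step4} the unit vectors $\psi,\phi$ are arbitrary. We abbreviate $M_\alpha(\psi,\phi)$ to $M_\alpha$ and let $X,X'$ be independent with law $P$.

\subsection{Step 1: self-duality and small doubling}\label{sec:step1}

The following identity is a finite form of Sussman's identity for ambiguity functions~\cite{Sus62}. For $z=0$ and $\phi=\psi$ it is the Fourier invariance of the Pauli distribution used in~\cite{GNW21}. We need it for every $z$.

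\begin{lemma}\label{lem:selfdual}
For each $z\in V$ there are functions $u_z,v_z\colon V\to\C$ such that
\[
  |u_z(x)|=|v_z(-x)|=c(x)\,c(z-x),\qquad
  u_z(x)=\frac1N\sum_{t\in V}\omega^{[x,t]}v_z(t).
\]
\end{lemma}

\begin{proof}
Put
\[
  u_z(x)=\tr(\sigma W_x)\tr(\sigma W_x^\dagger W_z),\qquad
  v_z(t)=\tr(\sigma W_t^\dagger)\tr(\sigma W_tW_z).
\]
Their moduli are as stated. Since $\sigma$ has rank one, $\sigma A\sigma=\tr(\sigma A)\,\sigma$ for every operator $A$. Hence $u_z(x)=\tr(\sigma\cdot W_x\sigma W_x^\dagger\cdot W_z)$. By~\eqref{eq:weyl} and the commutation relation,
\[
  W_x\sigma W_x^\dagger=\frac1N\sum_t\omega^{[x,t]}\tr(\sigma W_t^\dagger)\,W_t .
\]
Substituting this into the preceding expression proves the identity.
\end{proof}

\begin{proposition}[Step 1]\label{prop:step1}
$H(X+X')-H(X)\le M_1$.
\end{proposition}

\begin{proof}
Fix $z$ with $\Pr[X+X'=z]>0$. The conditional law $\mu_z$ of $X$ given $X+X'=z$ is proportional to $c(x)^2c(z-x)^2=|u_z(x)|^2$.

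The $N^2\times N^2$ matrix $(N^{-1}\omega^{[x,t]})_{x,t}$ is unitary, and its entries have modulus $1/N$. By Lemma~\ref{lem:selfdual} it maps $v_z$ to $u_z$. After normalisation, $|u_z|^2$ is $\mu_z$ and $|v_z|^2$ is the reflection of $\mu_z$. Theorem~\ref{thm:mu} therefore gives $2H(\mu_z)\ge2\log N$.

Averaging over $z$, we obtain $H(X\mid X+X')\ge\log N$. The chain rule now yields
\[
  H(X+X')=H(X,X')-H(X\mid X+X')\le2H(X)-\log N=H(X)+M_1 .\qedhere
\]
\end{proof}

The same identity has a pointwise consequence, which will be used in Step~4.

\begin{lemma}\label{lem:pointwise}
Let $0\le r\le1$ and $b=c^r$. For all $x,x'\in V$,
\[
  b(x)\,b(x')\le\frac1N\sum_{t\in V}b(t)\,b(x+x'-t).
\]
\end{lemma}

\begin{proof}
Put $z=x+x'$ and $m=\max_t|u_z(t)|$. If $m=0$, both sides vanish. Otherwise Lemma~\ref{lem:selfdual} gives
\[
  m\le\frac1N\sum_t|v_z(t)|=\frac1N\sum_t|u_z(t)|\le m^{1-r}\cdot\frac1N\sum_t|u_z(t)|^r .
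\]
Thus $b(x)b(x')=|u_z(x)|^r\le m^r\le N^{-1}\sum_t|u_z(t)|^r$, which is the claim.
\end{proof}

\subsection{Step 2: a subspace that captures the distribution}\label{sec:step2}

For a subspace $E\le V$ write
\[
  \Phi(E)=2H(X\bmod E)+\log|E|-\log N .
\]

\begin{proposition}[Step 2]\label{prop:step2}
There is a subspace $E\le V$ with $\Phi(E)\le K_pM_1$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:step1} says that $d[X;-X]\le M_1$. Apply Theorem~\ref{thm:pfr} with $Y=-X$. Since $U_E$ is symmetric, $d[-X;U_E]=d[X;U_E]$. We thus obtain $E$ with $2d[X;U_E]\le c_pM_1$.

If $U_E$ is independent of $X$, then $X-U_E$ is uniform on the coset $X+E$, so its entropy is $H(X\bmod E)+\log|E|$. Consequently
\[
  2d[X;U_E]=2H(X\bmod E)+\log|E|-H(X)=\Phi(E)-M_1 .
\]
Hence $\Phi(E)\le(c_p+1)M_1$.
\end{proof}

\subsection{Step 3: from a subspace to a Lagrangian subspace}\label{sec:step3}

The next lemma is a coset version of the uncertainty relations used for the same purpose in~\cite{ABD24,BDH25}.

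\begin{lemma}\label{lem:coset}
Suppose the form is non-degenerate on a subspace $S\le V$ of dimension $2k$. Then $P(t+S)\le p^k/N$ for every $t\in V$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:clifford}, after applying a Clifford unitary to both vectors we may assume that $S$ consists of the labels supported on the first $k$ qudits. Choose the representative $t$ to be supported on the other qudits. Then $W_{s+t}=W_s\otimes W_t$ for $s\in S$, where each factor acts on its own qudits.

Let $\tau$ be the partial trace of $\sigma(I\otimes W_t)$ over the last $n-k$ qudits, so that $\tr(\sigma W_{s+t})=\tr(\tau W_s)$. Partial trace does not increase the trace norm. Hence $\|\tau\|_{\rm HS}\le\|\tau\|_{\rm tr}\le\|\sigma\|_{\rm tr}=1$. Applying~\eqref{eq:weyl} on $k$ qudits gives
\[
  \sum_{s\in S}c(s+t)^2=p^k\|\tau\|_{\rm HS}^2\le p^k .\qedhere
\]
\end{proof}

\begin{proposition}[Step 3]\label{prop:step3}
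For every subspace $E\le V$ there is a Lagrangian subspace $L$ with $H(X\bmod L)\le\Phi(E)$.
\end{proposition}

\begin{proof}
Let $R=\{x\in E:[x,E]=0\}$ be the radical of the form on $E$, and write $E=R\oplus S$. The form is non-degenerate on $S$, so $\dim S=2k$ for some $k$.

Each coset of $E$ is a union of $|R|=|E|p^{-2k}$ cosets of $S$. By Lemma~\ref{lem:coset} it has probability at most $|E|p^{-k}/N$. Therefore $H(X\bmod E)\ge\log(Np^k/|E|)$, or equivalently
\begin{equation}\label{eq:rank}
  k\log p\le H(X\bmod E)+\log|E|-\log N .
\end{equation}

Choose an isotropic subspace $S_0\le S$ of dimension $k$. Then $J=R\oplus S_0$ is isotropic and has codimension $k$ in $E$. Let $L$ be a Lagrangian subspace containing $J$. The coset $X+L$ is determined by $X+J$, and each coset of $E$ contains $p^k$ cosets of $J$. Hence
\[
  H(X\bmod L)\le H(X\bmod J)\le H(X\bmod E)+k\log p\le\Phi(E),
\]
where the last inequality is~\eqref{eq:rank}.
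\end{proof}

\subsection{Step 4: from order one to all orders}\label{sec:step4}

This step takes place in the computational basis, with $Q$ as in~\eqref{eq:Q}. Its case $\alpha=1/2$ is analogous to the change-of-window estimate in time-frequency analysis~\cite[Chapter~11]{Gro01}.

\begin{proposition}[Step 4]\label{prop:step4}
For every $\alpha\in[0,1]$,
\[
  \max\{H_\alpha(w_\psi),H_\alpha(w_\phi)\}\le\lambda_\alpha M_\alpha+H(Q).
\]
\end{proposition}

\begin{proof}
Interchanging $\psi$ and $\phi$ reflects both $P$ and $Q$, so it is enough to bound $H_\alpha(w_\psi)$. The case $\alpha=1$ is contained in~\eqref{eq:difference}.

\paragraph{The range $1/2\le\alpha<1$.}
Put $r=2\alpha\in[1,2)$ and let $r'$ be the conjugate exponent. By~\eqref{eq:derivative} and the Hausdorff--Young inequality,
\[
  \|g_h\|_{r'}^r\le\frac1N\sum_\xi c(h,\xi)^r ,
\]
where the norm on the left uses counting measure. Since $w_\phi$ sums to one, H\"older's inequality with exponents $1/(2-r)$ and $1/(r-1)$ gives
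\[
  \sum_yw_\phi(y)^{2-r}|g_h(y)|^r\le\|g_h\|_{r'}^r .
\]
For $r=1$ this simply bounds an average by a maximum. The summand on the left equals $w_\phi(y)^{2-\alpha}w_\psi(y+h)^\alpha$. Combine the two inequalities, sum over $h$, and use~\eqref{eq:Malpha}:
\[
  \Bigl(\sum_yw_\phi(y)^{2-\alpha}\Bigr)\Bigl(\sum_yw_\psi(y)^\alpha\Bigr)\le2^{(1-\alpha)M_\alpha}.
\]
Taking logarithms and dividing by $1-\alpha$ gives $H_\alpha(w_\psi)\le M_\alpha+H_{2-\alpha}(w_\phi)$. Finally, $H_{2-\alpha}(w_\phi)\le H(w_\phi)\le H(Q)$ by Fact~\ref{fact:renyi} and~\eqref{eq:difference}.

\paragraph{The range $0\le\alpha<1/2$.}
Put $b=c^{2\alpha}$ and
\[
  m(h)=\max_\xi b(h,\xi),\qquad B(h)=\frac1N\sum_\xi b(h,\xi),\qquad T=\sum_hB(h)=2^{(1-\alpha)M_\alpha}.
\]
Let $h_0$ maximise $Q$. Since $c\le1$ we have $b\ge c^2$, and hence $B(h_0)\ge Q(h_0)\ge2^{-H(Q)}$.

For each $h$ choose $x_h\in\{h\}\times\F_p^n$ with $b(x_h)=m(h)$. The map $(h,\xi)\mapsto x_h+(h_0,\xi)$ is a bijection onto $V$. Apply Lemma~\ref{lem:pointwise} with $x=x_h$ and $x'=(h_0,\xi)$, and sum over $h$ and $\xi$. This gives
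\[
  NB(h_0)\sum_hm(h)\le\frac1N\Bigl(\sum_{t\in V}b(t)\Bigr)^2=NT^2 ,
\]
so that
\begin{equation}\label{eq:max}
  \sum_hm(h)\le T^2\,2^{H(Q)} .
\end{equation}

If $\alpha=0$, then $m$ is the indicator of the support of $Q$, and~\eqref{eq:max} reads $H_0(Q)\le2M_0+H(Q)$. If $\alpha>0$, then $c(h,\xi)^2\le m(h)^{1/\alpha-1}b(h,\xi)$. Averaging over $\xi$ gives $Q(h)^\alpha\le m(h)^{1-\alpha}B(h)^\alpha$. By H\"older's inequality and~\eqref{eq:max},
\[
  \sum_hQ(h)^\alpha\le\Bigl(\sum_hm(h)\Bigr)^{1-\alpha}T^\alpha\le T^{2-\alpha}\,2^{(1-\alpha)H(Q)} .
\]
In both cases $H_\alpha(Q)\le(2-\alpha)M_\alpha+H(Q)$. Since $H_\alpha(w_\psi)\le H_\alpha(Q)$ by~\eqref{eq:difference}, the proof is complete.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:pair} and~\ref{thm:main}]
Propositions~\ref{prop:step2} and~\ref{prop:step3} give a Lagrangian subspace $L$ with
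\[
  H(X\bmod L)\le K_pM_1(\psi,\phi).
\]
By Fact~\ref{fact:clifford} there is a Clifford unitary $U$ whose associated map carries $L$ to $L_0$. The pair $(U\psi,U\phi)$ has the same entropies $M_\alpha$ as $(\psi,\phi)$. Its marginal $Q$ satisfies $H(Q)=H(X\bmod L)$. Applying Proposition~\ref{prop:step4} to this pair proves Theorem~\ref{thm:pair}.

Now take $\phi=\psi$. Since $\lambda_\alpha\le2$ and $M_1\le M_\alpha$ for $\alpha\le1$, we obtain the last inequality of Theorem~\ref{thm:main}. The middle inequality is the definition of $A_\alpha$. The first follows from Lemma~\ref{lem:easy}, applied to every Clifford image of $\psi$.
\end{proof}

\subsection{Proofs of the corollaries}

We first convert an expansion of the vector $\psi$ into an expansion of its density matrix.

\begin{lemma}\label{lem:rob}
Every pure state satisfies $\log\Dst(\psi)\le\log\Rob(\psi)\le\frac p{\sqrt2}A_{1/2}(\psi)$.
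\end{lemma}

\begin{proof}
The function $\rho\mapsto N^{-1}\sum_x|\tr(\rho W_x)|$ is a norm that equals one on stabilizer states. This gives the first inequality.

Robustness is Clifford invariant, so we may assume that the computational basis attains $A_{1/2}(\psi)$. Put $\ell=\sum_y|\psi(y)|$, so that $\ell^2=2^{A_{1/2}(\psi)}$. The diagonal part of $\ket\psi\bra\psi$ is a convex combination of stabilizer states. The remainder is a sum, over unordered pairs $y\ne y'$, of operators
\[
  G=\gamma\ket y\bra{y'}+\bar\gamma\ket{y'}\bra y,\qquad|\gamma|=|\psi(y)\psi(y')| .
\]
An affine permutation of $\F_p^n$ is Clifford and can move $y,y'$ to $0,e_1$. It turns $G$ into $G'\otimes\ket{0^{n-1}}\bra{0^{n-1}}$, where $G'$ acts on one qudit, has zero diagonal, and satisfies $\|G'\|_{\rm HS}^2=2|\gamma|^2$.

The traceless operators on one qudit are the orthogonal sum of $p+1$ subspaces, each spanned by the nontrivial powers of one Weyl operator. The component of $G'$ in such a subspace is $\sum_\pi\tr(G'\pi)\,\pi$, summed over the $p$ eigenprojections of that operator. These projections are stabilizer states. Summing over all $p(p+1)$ of them, we have
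\[
  G'=\sum_\pi\tr(G'\pi)\,\pi,\qquad\sum_\pi\tr(G'\pi)^2=2|\gamma|^2 .
\]
The $p$ coefficients belonging to the computational basis vanish. By Cauchy--Schwarz, the other $p^2$ have total absolute value at most $\sqrt2\,p\,|\gamma|$.

The sum of $|\gamma|$ over all pairs is $(\ell^2-1)/2$. Bernoulli's inequality now gives
\[
  \Rob(\psi)\le1+\frac p{\sqrt2}(\ell^2-1)\le(\ell^2)^{p/\sqrt2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qubits}]
For $p=2$ and $\phi=\psi$, Theorem~\ref{thm:pair} gives
\[
  A_0\le13M_0,\qquad A_{1/2}\le12M_{1/2}=24\log\Dst,\qquad A_1\le11M_1 .
\]
Expanding $\psi$ in an optimal stabilizer basis shows that $\log\chi\le A_0$, $\log\ext\le A_{1/2}$ and $D_{\min}\le A_1$. The bounds on $\Rob$ follow from Lemma~\ref{lem:rob}, because $24\sqrt2<34$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mana}]
Let $\Pi\ket y=\ket{-y}$. The Wigner function and the mana are
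\[
  \mathcal W_\psi(x)=\frac1N\bra\psi W_x\Pi W_x^\dagger\ket\psi,\qquad
  \mana(\psi)=\log\sum_x|\mathcal W_\psi(x)| .
\]
The Wigner function is linear in the density matrix, and for a stabilizer state it is a probability distribution~\cite{Gro06}. Hence $\mana(\psi)\le\log\Rob(\psi)$.

Since $\Pi W_x\Pi=W_{-x}$, we have $W_x\Pi W_x^\dagger\propto W_{2x}\Pi$. As $p$ is odd, $x\mapsto2x$ permutes $V$. Therefore
\[
  M_{1/2}(\psi,\Pi\psi)=2\mana(\psi),\qquad M_{1/2}(\psi,\psi)=2\log\Dst(\psi).
\]
For any unit vector $\phi$, Lemma~\ref{lem:rob} and Theorem~\ref{thm:pair} give
\[
  \log\Rob(\psi)\le\frac p{\sqrt2}(K_p+1)\,M_{1/2}(\psi,\phi).
\]
Taking $\phi=\Pi\psi$ and $\phi=\psi$ proves the two upper bounds. The remaining lower bound is in Lemma~\ref{lem:rob}.
\end{proof}

The last corollary needs the strong monotonicity of $A_\alpha$. For qubits, this was proved in~\cite{TFH24} for $\alpha\in\{1/2,1\}$, and the other orders below one were left open there.

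\begin{lemma}\label{lem:measure}
Let $\alpha\in[0,1]$. If measuring a Weyl operator turns $\psi$ into $\psi_j$ with probability $q_j$, then $\sum_jq_jA_\alpha(\psi_j)\le A_\alpha(\psi)$.
\end{lemma}

\begin{proof}
After a Clifford change of basis we may assume that $A_\alpha(\psi)=H_\alpha(w_\psi)$. Let $W_{(h,\xi)}$ be the measured operator. If $h=0$, it is diagonal. Then $w_\psi=\sum_jq_jw_{\psi_j}$, and the claim follows from concavity.

Suppose that $h\ne0$. A linear permutation of the basis makes $h=e_1$. Phase gates on the first qudit and controlled-$Z$ gates then make $\xi=0$. These Clifford unitaries only permute the values of $w_\psi$.

The measurement now acts on the first qudit alone, so $\psi_j=f_j\otimes\psi'_j$ with $f_j$ a one-qudit stabilizer state. It leaves the reduced state of the other qudits unchanged on average. Thus $\sum_jq_jw_{\psi'_j}$ is the marginal $w'$ of $w_\psi$ on those qudits. By Fact~\ref{fact:renyi},
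\[
  \sum_jq_jA_\alpha(\psi_j)\le\sum_jq_jH_\alpha(w_{\psi'_j})\le H_\alpha(w')\le H_\alpha(w_\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Modify the protocol so that it keeps the qudits it would have removed. Each output becomes $\psi_j$ tensored with a computational basis state, which does not change $M_\alpha$. Call these outputs $\tilde\psi_j$.

The quantity $A_\alpha$ is Clifford invariant and does not increase when $\ket0$ is appended. By Lemma~\ref{lem:measure} it does not increase on average under measurements. Using Theorem~\ref{thm:main} at the two ends of the protocol, we obtain
\[
  \sum_jq_jM_\alpha(\psi_j)\le2\sum_jq_jA_\alpha(\tilde\psi_j)\le2A_\alpha(\psi)\le2(K_p+2)M_\alpha(\psi).\qedhere
\]
\end{proof}

\subsection{Range of applicability}

The orders in Corollary~\ref{cor:qubits}(a) and (b) cannot be raised. For robustness this is the counterexample of~\cite{HP23}. For stabilizer rank, note that the vectors with $\chi<N$ lie in a finite union of proper subspaces. Every neighbourhood of $\ket{0^n}$ therefore contains states with $\chi=N$, while for $\alpha>0$ the entropy $M_\alpha$ is continuous and vanishes at $\ket{0^n}$.

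Part (b) has no converse. The state proportional to $\ket0^{\otimes n}+\ket+^{\otimes n}$ has stabilizer rank two and exponentially large normalised Pauli rank (see~\cite{SDK25}). By Theorem~\ref{thm:main}, it is sparsity within a single stabilizer basis that is polynomially equivalent to normalised Pauli rank.

Purity is also needed. There are mixed states with zero mana that are not mixtures of stabilizer states~\cite{Gro06}, and for them the first upper bound in Corollary~\ref{cor:mana} fails with any constant. Our proof uses the rank-one hypothesis in Lemma~\ref{lem:selfdual}.

\section{Concluding remarks}\label{sec:conclusion}

For pure states and $0\le\alpha\le1$, we have shown that $M_\alpha$ is, up to a constant factor, the least R\'enyi entropy of a measurement in a stabilizer basis. In particular, the log-robustness of an $n$-qubit pure state can be approximated within a factor of $34$ from its amplitudes in $O(n4^n)$ arithmetic operations, by evaluating~\eqref{eq:derivative} with the fast Fourier transform. Since $\Dst$ is multiplicative, we also obtain
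\[
  \log\Rob(\psi_1\otimes\dots\otimes\psi_m)\ge\frac1{34}\sum_{i=1}^m\log\Rob(\psi_i)
\]
for any number of pure states of qubits.

We leave three questions. First, what is the best constant in Theorem~\ref{thm:main}? For qubits it lies between $1/\log(3/2)>1.7$ and $13$, because a real one-qubit state that is not a stabilizer state has $A_0=1$ and $M_0=\log(3/2)$. Second, our argument proves only that the basis exists. Can a comparable basis be found efficiently from copies of $\psi$, perhaps through the algorithmic PFR theorem of~\cite{ADGG26}? Third, Corollary~\ref{cor:qubits} bounds the extent polynomially in the normalised Pauli rank. Whether it is polynomially bounded in the stabilizer rank, as asked in~\cite{SL26}, is not decided by our results.

\end{document}
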